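\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Critical points of the Moser--Trudinger functional\\ at every energy level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the constrained problem
\[
\left\{\begin{array}{ll}
-\triangle_n u=\mu|u|^{q-2}u\,e^{|u|^q} & \mbox{in }\Omega,\\[1mm]
u\in W_0^{1,n}(\Omega),\quad \int_\Omega|\nabla u|^n dx=\beta, &
\end{array}\right.
\]
where $\Omega\subset\R^n$, $q=\frac{n}{n-1}$, the energy $\beta>0$ is prescribed and the multiplier $\mu$ is unknown. Its solutions are the critical points of the Moser--Trudinger functional at energy $\beta$. For large $\beta$ compactness is lost, and a positive solution need not exist. For $n=2$ we prove that there are infinitely many solutions for every $\beta>0$, on every open set of finite area. The proof combines an eigenvalue estimate of min-max values with a Morse index bound and an inequality of Cwikel--Lieb--Rozenblum type. It also applies to the Adams functional and to powers of H\"ormander operators. A second approach, based on a Pohozaev identity, gives infinitely many solutions for every $\beta>0$ and every $n\ge2$ on smooth bounded domains.
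\end{abstract}

\section{Introduction and main results}

For $n\ge2$, let $\Omega\subset\R^n$ be a nonempty open set of finite measure, and put $q=\frac{n}{n-1}$. The Moser--Trudinger functional and the energy spheres are
\[
J(u)=\int_\Omega e^{|u|^q}dx,\qquad
S_\beta=\Big\{u\in W_0^{1,n}(\Omega):\int_\Omega|\nabla u|^ndx=\beta\Big\}.
\]
By Moser's theorem \cite{Moser}, $J$ is bounded on $S_\beta$ exactly when $\beta\le\beta_n:=n^{n-1}|\mathbb S^{n-1}|$. In the plane the threshold is $\beta_2=4\pi$.

This paper concerns the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\triangle_n u=\mu f(u) & \mbox{in }\Omega,\\[1mm]
u\in S_\beta, &
\end{array}\right.
\end{equation}
where $\triangle_nu=\operatorname{div}(|\nabla u|^{n-2}\nabla u)$ and the unknown is the pair $(u,\mu)$. The critical points of $J|_{S_\beta}$ are the weak solutions of \eqref{P} with
\begin{equation}\label{MT}
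f(u)=|u|^{q-2}u\,e^{|u|^q}.
\end{equation}
More generally, we shall use the following assumptions on a continuous function $f:\R\to\R$.
\begin{enumerate}
\item[(H.1)] $f$ is odd in a neighbourhood of $0$.
\item[(H.2)] $f$ is of class $C^3$ near $0$, with $f'(0)=1$ and $f'''(0)>0$.
\item[(H.3)] $f$ is positive and nondecreasing on some interval $(0,\delta]$.
\end{enumerate}
The function \eqref{MT} satisfies (H.1) and (H.3) for all $n\geq 2$, and it satisfies (H.2) for $n=2$.

For $\beta<\beta_n$ the functional $J|_{S_\beta}$ has the usual compactness properties. At $\beta=\beta_n$ a maximizer still exists, as shown by Carleson--Chang \cite{CC} on balls, by Flucher \cite{Flucher} on planar domains, and by Lin \cite{Lin} in higher dimensions. In 1988, Struwe \cite{Struwe} began the study of critical points above the threshold. On planar domains he found a local maximizer for $\beta$ slightly larger than $4\pi$, and a second critical point for almost every such $\beta$. Lamm--Robert--Struwe \cite{LRS} later obtained the second critical point for all $\beta$ in a right neighbourhood of $4\pi$. Under conditions on $\Omega$, del Pino--Musso--Ruf \cite{DMR} constructed concentrating critical points for $\beta$ near multiples of $4\pi$.

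The passage to arbitrary $\beta$ is more recent. Building on the blow-up analysis of Druet--Thizy \cite{DT}, De Marchis--Malchiodi--Martinazzi--Thizy \cite{DMMT} found a positive critical point at every energy on closed surfaces. Malchiodi--Martinazzi--Thizy \cite{MMT} did the same on smooth non-contractible planar domains. The topological assumption cannot be dropped, because Malchiodi--Martinazzi \cite{MM} proved that on the disc there is no positive critical point for large $\beta$. On a general domain one must therefore allow $u$ to change sign. Sign-changing solutions of equations with critical exponential growth have been studied, for instance, in \cite{AY,MTV}, but without prescribing the energy.

This leaves the following question: \emph{given $\Omega$ and $\beta>0$, does $J$ have a critical point on $S_\beta$?} To our knowledge it has been open for large $\beta$ on general simply connected planar domains, and on general domains when $n\ge3$.

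We answer it affirmatively, with tools taken from the work of Chen--Chen--Li--Liao \cite{CCLL} on perturbed subelliptic Dirichlet problems. Following Rabinowitz \cite{Rab}, Bahri--Lions \cite{BL} and Tanaka \cite{Tanaka}, they estimate symmetric min-max values in two ways. One way uses the Dirichlet eigenvalues. The other uses the Morse index together with a Cwikel--Lieb--Rozenblum inequality. In \cite{CCLL} the two estimates lead to two separate theorems. Here we apply both of them to the same critical point, and obtain our first result.

\begin{theorem}\label{thm1}
Let $\Omega\subset\R^2$ be a nonempty open set of finite area, with Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Suppose that $f$ satisfies {\rm(H.1)} and {\rm(H.2)}, and let $\beta>0$.
\begin{enumerate}
\item[(1)] For every sufficiently large $k$, problem \eqref{P} has a solution $(u_k,\mu_k)$, and
\[
\frac{\mu_k}{\lambda_k}\to1,\qquad \|u_k\|_{L^\infty(\Omega)}\to0\qquad\mbox{as }k\to\infty.
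\]
In particular, $J$ has infinitely many critical points on $S_\beta$.
\item[(2)] If $\Omega$ is a bounded domain, then \eqref{P} has a bounded solution with
\[
0<\mu\le C(2+\beta)^8\lambda_1,
\]
where $C$ depends only on $f$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} requires no regularity, symmetry or topology of $\Omega$, and no growth condition on $f$. If $\Omega$ is connected, testing with the first eigenfunction shows that $u_k$ changes sign for large $k$. The theorem thus gives no information on positive solutions.

Although $u_k$ is uniformly small, it is not obtained by local bifurcation from an eigenvalue. For $f(u)=ue^{u^2}$, the cubic term contributes
\[
\mu_k\frac{\int_\Omega u_k^4dx}{\int_\Omega u_k^2dx}\ \ge\ \frac{\mu_k}{|\Omega|}\int_\Omega u_k^2dx=\frac{\beta+o(1)}{|\Omega|}
\]
to the Rayleigh quotient. For large $\beta$ this is many times the mean spacing $4\pi/|\Omega|$ of the eigenvalues.
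\end{remark}

The proof uses only two properties of the Laplacian. Let $(\M,dx)$ be a $\sigma$-finite measure space with $\dim L^2(\M)=\infty$. Let $A$ be a self-adjoint operator on the real space $L^2(\M)$, with compact resolvent and eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. We assume that its domain $D(A)$ is contained in $L^\infty(\M)$, that
\[
\|u\|_\infty\le K\|Au\|_2^{1/3}\|u\|_4^{2/3}\qquad\forall u\in D(A)\leqno(G)
\]
for some constant $K$, and that
\[
\liminf_{k\to\infty}\frac{\ln\lambda_k}{k}=0.\leqno(L)
\]

\begin{theorem}\label{thm2}
Let $A$ satisfy $(G)$ and $(L)$, let $f$ satisfy {\rm(H.1)} and {\rm(H.2)}, and let $\beta>0$. Then for infinitely many $k$ there is a solution $(u_k,\mu_k)\in D(A)\times(0,\infty)$ of
\begin{equation}\label{PA}
Au=\mu f(u),\qquad \int_{\M}uAu\,dx=\beta,
\end{equation}
and along these $k$ we have $\mu_k/\lambda_k\to1$ and $\|u_k\|_\infty\to0$. If $\lambda_{k+1}/\lambda_k\to1$, the same holds along all sufficiently large $k$.
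\end{theorem}

\begin{remark}
Theorem \ref{thm2} gives infinitely many critical points at every energy for the Adams functional in every even dimension, and for the Moser--Trudinger functional on closed surfaces. It also applies to degenerate operators. These cases are treated in Section \ref{sec5}.

The idea of the proof is as follows. We truncate $f$ and take a critical point attached to the $k$-th symmetric min-max class. The eigenvalue estimate of its level gives $\mu\le\lambda_k$, and shows that the nonlinear part of its energy is at most $\beta(1-\mu/\lambda_k)$. Its Morse index, counted together with the nullity, is at least $k-1$. The Cwikel--Lieb--Rozenblum bound shows that, up to a small shift of $\mu$, the nonlinear term accounts for only a bounded part of this index. Hence $\mu/\lambda_k$ is close to $1$, the nonlinear part is small, and the truncation is never reached.

Truncating a nonlinearity and then returning to it through an $L^\infty$ estimate is a familiar device; see, e.g., Costa--Wang \cite{CW}. Higher modes have also been used to reach a prescribed $L^2$ norm in nonlinear Schr\"odinger equations, by Pierotti--Verzini \cite{PV}, Galant--Weth \cite{GW} and Soave \cite{Soave}.
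\end{remark}

For $n\ge3$ the operator $\triangle_n$ is nonlinear, and this comparison with a linear spectrum is not available. If the boundary is smooth, a Pohozaev identity can take its place.

\begin{theorem}\label{thm3}
Let $n\ge2$, and let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. Suppose that $f$ satisfies {\rm(H.1)} and {\rm(H.3)}. Then for every $\beta>0$, problem \eqref{P} has a sequence of solutions $(u_k,\mu_k)$ with $u_k\in C^1(\overline\Omega)$, $\mu_k\to\infty$ and $\|u_k\|_{L^\infty(\Omega)}\to0$. In particular, $J$ has infinitely many critical points on $S_\beta$.
\end{theorem}

\begin{remark}
The mechanism behind Theorem \ref{thm3} is the classical Pohozaev obstruction in the whole space and in a half-space (cf.\ Esteban--Lions \cite{EL}). For $n=2$ it gives a second proof of existence on smooth domains. It does not locate the multipliers, and it breaks down on irregular sets; see Example \ref{ex1}. We do not know whether Theorem \ref{thm3} holds on arbitrary open sets of finite measure when $n\ge3$.
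\end{remark}

Section \ref{sec2} collects the spectral estimates and the facts from critical point theory that we need. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, and Theorem \ref{thm3} in Section \ref{sec4}. Section \ref{sec5} contains the examples.

\medskip
\noindent\textbf{Notations:} We write $\|\cdot\|_r$ for the $L^r$ norm and $B_R$ for the ball of radius $R$ centred at $0$. Constants denoted by $C$ may change from line to line, while numbered constants are fixed.

\section{Preliminaries}\label{sec2}

\subsection{Some spectral estimates}

We begin with a criterion for $(G)$ in terms of a heat semigroup.

\begin{proposition}\label{heat}
Let $\mathcal L$ be a self-adjoint operator on $L^2(\M)$ with spectrum in $(0,\infty)$, and let $s>0$. Suppose that for all $t>0$ and $v\in L^2(\M)$,
\begin{equation}\label{ultra}
\|e^{-t\mathcal L}v\|_\infty\le\|v\|_\infty,\qquad \|e^{-t\mathcal L}v\|_\infty\le \Gamma t^{-s/2}\|v\|_2.
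\end{equation}
Then $A=\mathcal L^s$ satisfies $D(A)\subset L^\infty(\M)$ and $(G)$, with $K$ depending only on $s$ and $\Gamma$.
\end{proposition}

\begin{proof}
Fix an integer $l>s/2$. For $u\in D(A)$ and $t>0$, write
\[
u=u'+u'',\qquad u'=\sum_{i=1}^l(-1)^{i+1}\binom{l}{i}e^{-it\mathcal L}u,\qquad u''=(I-e^{-t\mathcal L})^lu.
\]
By \eqref{ultra}, $u'$ is bounded. Interpolation between the two bounds in \eqref{ultra} gives $\|u'\|_\infty\le Ct^{-s/4}\|u\|_4$.

For $j\in\mathbb Z$, let $\Pi_j$ be the spectral projection of $\mathcal L$ for the interval $(2^{j-1}/t,2^j/t]$. The second bound in \eqref{ultra}, used at time $2^{-j}t$, gives $\|\Pi_jv\|_\infty\le C(2^j/t)^{s/2}\|\Pi_jv\|_2$. The spectral theorem gives
\[
\|\Pi_ju''\|_2\le\min\{1,2^{jl}\}(2^{j-1}/t)^{-s}\|Au\|_2.
\]
Therefore
\[
\|u''\|_\infty\le Ct^{s/2}\|Au\|_2\sum_{j\in\mathbb Z}2^{-js/2}\min\{1,2^{jl}\}\le Ct^{s/2}\|Au\|_2.
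\]
Thus $u\in L^\infty(\M)$ and $\|u\|_\infty\le C(t^{-s/4}\|u\|_4+t^{s/2}\|Au\|_2)$. For $u\ne0$, the choice $t^{3s/4}=\|u\|_4/\|Au\|_2$ yields $(G)$.
\end{proof}

From now on $A$ is as in the introduction and satisfies $(G)$. Let $\{\varphi_j\}$ be an orthonormal basis of $L^2(\M)$ with $A\varphi_j=\lambda_j\varphi_j$. We put
\[
a(u,v)=\int_\M A^{1/2}u\,A^{1/2}v\,dx,\qquad N(t)=\#\{j:\lambda_j\le t\}.
\]

\begin{lemma}\label{density}
For every $t>0$,
\[
\sum_{j=1}^\infty\frac{\varphi_j(x)^2}{(\lambda_j+t)^2}\le\frac{K^3}{2t}\qquad\mbox{for a.e. }x\in\M.
\]
\end{lemma}

\begin{proof}
Inserting $\|u\|_4^2\le\|u\|_\infty\|u\|_2$ into $(G)$, we get
\[
\|u\|_\infty^2\le K^3\|Au\|_2\|u\|_2\le\frac{K^3}{2t}\big(\|Au\|_2^2+t^2\|u\|_2^2\big)\le\frac{K^3}{2t}\|(A+t)u\|_2^2.
\]
Apply this to all finite sums $u=\sum c_j(\lambda_j+t)^{-1}\varphi_j$ with rational $c_j$. Outside a single null set we obtain $|\sum c_j(\lambda_j+t)^{-1}\varphi_j(x)|^2\le\frac{K^3}{2t}\sum c_j^2$ for all such sums. The lemma follows by duality in $\ell^2$.
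\end{proof}

The next estimate is of Cwikel--Lieb--Rozenblum type. It bounds the number of eigenvalues that a potential can push below a positive level $\mu$. Its proof is the classical Birman--Schwinger argument with a Hilbert--Schmidt norm (see, e.g., \cite{FLW}).

\begin{proposition}\label{CLR}
Let $\mu>0$, $0<\eps\le1$ and $0\le W\in L^2(\M)\cap L^\infty(\M)$. Let $Y\subset D(A^{1/2})$ be a finite-dimensional subspace such that
\begin{equation}\label{neg}
a(\phi,\phi)\le\mu\int_\M(1+W)\phi^2dx\qquad\forall\phi\in Y.
\end{equation}
Then
\[
\dim Y\le N\big((1+\eps)\mu\big)+\frac{9K^3}{2\eps^2}\,\mu\int_\M W^2dx.
\]
\end{proposition}

\begin{proof}
Let $Y'$ consist of the elements of $Y$ that are orthogonal to every $\varphi_j$ with $\lambda_j\le(1+\eps)\mu$. Then $\dim Y'\ge\dim Y-N((1+\eps)\mu)$.

Equip $D(A^{1/2})$ with the inner product $[\phi,\psi]=a(\phi,\psi)+\mu\int\phi\psi\,dx$, and define a bounded symmetric operator $T$ on it by $[T\phi,\psi]=\int W\phi\psi\,dx$. If $\lambda>(1+\eps)\mu$, then $\lambda-\mu\ge\frac\eps3(\lambda+\mu)$. So \eqref{neg} implies
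\[
[T\phi,\phi]\ge\frac{\eps}{3\mu}[\phi,\phi]\qquad\forall\phi\in Y'.
\]
Consequently the Hilbert--Schmidt norm of $T$ satisfies $\|T\|_{HS}^2\ge(\frac{\eps}{3\mu})^2\dim Y'$.

Put $r_j=(\lambda_j+\mu)^{-1}$ and $W_{ij}=\int W\varphi_i\varphi_jdx$. The functions $r_j^{1/2}\varphi_j$ form an orthonormal basis for $[\cdot,\cdot]$. By $2r_ir_j\le r_i^2+r_j^2$, Parseval's identity and Lemma \ref{density},
\[
\|T\|_{HS}^2=\sum_{i,j}r_ir_jW_{ij}^2\le\sum_jr_j^2\sum_iW_{ij}^2=\int_\M W^2\sum_jr_j^2\varphi_j^2\,dx\le\frac{K^3}{2\mu}\int_\M W^2dx.
\]
Comparing the two bounds for $\|T\|_{HS}^2$ completes the proof.
\end{proof}

\subsection{Some results in critical point theory}

We need the lower bound for the Morse index of a symmetric min-max point (cf.\ \cite{BL,Tanaka}) only in finite dimensions, where it has a short proof.

\begin{proposition}\label{morse}
Let $S$ be a sphere centred at the origin in a Euclidean space of dimension $d$, and let $V$ be a subspace of dimension $k$, where $1\le k<d$. Every even function $E\in C^2(S)$ has a critical point $u$ such that $E(u)\ge\min_{S\cap V}E$ and the Hessian of $E$ at $u$ is nonnegative on a subspace of $T_uS$ of dimension $k-1$.
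\end{proposition}

\begin{proof}
Put $c=\min_{S\cap V}E$, and regard $E$ as a function on the projective space $P=S/\{\pm1\}$. Let $P'=(S\cap V)/\{\pm1\}$. Choose smooth Morse functions $\Phi_i$ converging to $-E$ in $C^2(P)$, and regular values $c_i>\max_{P'}\Phi_i$ with $c_i\to-c$.

The inclusion $P'\subset P$ is nonzero on $H_{k-1}(\,\cdot\,;\mathbb Z_2)$, and it factors through $\{\Phi_i\le c_i\}$. Hence $H_{k-1}(\{\Phi_i\le c_i\};\mathbb Z_2)\ne0$. By the Morse inequalities \cite{Milnor}, this set contains a critical point of $\Phi_i$ of index $k-1$. Along a subsequence, these points and their $(k-1)$-dimensional negative subspaces converge. A lift of the limit point to $S$ has the required properties.
\end{proof}

For Theorem \ref{thm3} we use the following case of the Lusternik--Schnirelmann theorem for nonlinear eigenvalue problems; see Amann \cite{Amann} and Zeidler \cite[Chapter 44]{Zeidler}.

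\begin{proposition}\label{LS}
Let $\Omega\subset\R^n$ be a bounded domain and $\beta>0$. Let $g:\R\to\R$ be bounded, continuous and odd, with $g(s)>0$ for $s>0$, and put $G(s)=\int_0^sg(t)dt$. Then there are $u_k\in S_\beta$ and $\mu_k>0$ such that $-\triangle_nu_k=\mu_kg(u_k)$ weakly in $\Omega$ and $\int_\Omega G(u_k)dx\to0$.
\end{proposition}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

Throughout this section $f$ satisfies (H.1) and (H.2), and $\beta>0$ is fixed. We first modify $f$ away from the origin. Put $\theta(s)=\min\{s^4,1\}$.

\begin{lemma}\label{trunc}
There are $\delta\in(0,1]$, $C_0\ge1$ and an odd function $g\in C^1(\R)$, all depending only on $f$, such that $g=f$ on $[-\delta,\delta]$ and, with $G(s)=\int_0^sg(t)dt$,
\begin{gather}
s^2\le2G(s)\le sg(s)\le C_0s^2,\label{g1}\\
g'(s)\ge1,\qquad (g'(s)-1)^2\le C_0\theta(s),\label{g2}\\
\theta(s)\le C_0\big(sg(s)-2G(s)\big)\label{g3}
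\end{gather}
for all $s\in\R$.
\end{lemma}

\begin{proof}
Put $\alpha=f'''(0)/6>0$ and $w(s)=f(s)/s$, with $w(0)=1$. By Taylor's formula, $w'(s)=2\alpha s+o(s)$ as $s\to0$. Choose $\delta\in(0,1]$ so that $f$ is odd and $C^3$ on $[-\delta,\delta]$ and $\alpha s\le w'(s)\le3\alpha s$ on $[0,\delta]$. Extend $w|_{[0,\delta]}$ to a nondecreasing $C^1$ function on $[0,\infty)$ that is constant on $[2\delta,\infty)$, and set $g(s)=sw(|s|)$.

For $s\ge0$ we have
\[
g'(s)-1=w(s)-1+sw'(s),\qquad sg(s)-2G(s)=\int_0^st^2w'(t)dt.
\]
The first expression is nonnegative, bounded, and $O(s^2)$ near $0$. The second is nondecreasing, and is at least $\alpha s^4/4$ on $[0,\delta]$. Together with $1\le w\le w(2\delta)$, this proves \eqref{g1}--\eqref{g3}.
\end{proof}

With $K$ as in $(G)$, define
\begin{equation}\label{jeps}
C_1=\tfrac92K^3C_0^2,\qquad j(\eps)=1+\lceil C_1\beta\eps^{-2}\rceil,
\end{equation}
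and
\begin{equation}\label{eta}
\eta_k=\inf\Big(\{1\}\cup\Big\{\eps+1-\frac{\lambda_{k-j(\eps)}}{\lambda_k}:\ 0<\eps\le1,\ j(\eps)<k\Big\}\Big).
\end{equation}
The number $\eta_k$ is small when many eigenvalues lie just below $\lambda_k$. The next proposition is the main step.

\begin{proposition}\label{main}
Let $A$ satisfy $(G)$. For every $k\ge1$ there are $u\in D(A)$ and $\mu>0$ such that
\begin{gather}
Au=\mu g(u),\qquad \int_\M uAu\,dx=\beta,\label{m1}\\
(1-\eta_k)\lambda_k\le\mu\le\lambda_k,\qquad \mu\int_\M\theta(u)dx\le C_0\beta\eta_k.\label{m2}
\end{gather}
\end{proposition}

\begin{proof}
For $d>k$, let $H_d=\operatorname{span}\{\varphi_1,\dots,\varphi_d\}$ and $\Sigma_d=\{u\in H_d:a(u,u)=\beta\}$. Since $g'$ is bounded and continuous, $E(u)=\int_\M G(u)dx$ is an even $C^2$ function on $H_d$.

\emph{Step 1: the eigenvalue estimate.} By \eqref{g1}, on $\Sigma_d\cap H_k$ we have
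\[
E(u)\ge\frac12\|u\|_2^2\ge\frac{\beta}{2\lambda_k}.
\]
Proposition \ref{morse} gives a critical point $v_d$ of $E|_{\Sigma_d}$ with $E(v_d)\ge\beta/(2\lambda_k)$, at which the Hessian is nonnegative on a subspace $Y\subset T_{v_d}\Sigma_d$ of dimension $k-1$. By the Lagrange multiplier rule,
\begin{equation}\label{gal}
a(v_d,\phi)=\nu_d\int_\M g(v_d)\phi\,dx\quad\forall\phi\in H_d,\qquad \nu_d=\frac{\beta}{\int_\M v_dg(v_d)dx}>0.
\end{equation}
Using \eqref{g3}, we find
\begin{equation}\label{defect}
0\le\frac{\nu_d}{C_0}\int_\M\theta(v_d)dx\le\nu_d\int_\M\big(v_dg(v_d)-2G(v_d)\big)dx=\beta-2\nu_dE(v_d)\le\beta\Big(1-\frac{\nu_d}{\lambda_k}\Big).
\end{equation}
In particular $\nu_d\le\lambda_k$.

\emph{Step 2: the Morse index estimate.} The Hessian of $E|_{\Sigma_d}$ at $v_d$ is the quadratic form
\[
\phi\mapsto\int_\M g'(v_d)\phi^2dx-\nu_d^{-1}a(\phi,\phi).
\]
Hence \eqref{neg} holds on $Y$, with $\mu=\nu_d$ and $W=g'(v_d)-1$. By \eqref{g2} and \eqref{defect}, $W$ is nonnegative and bounded, and $\nu_d\int W^2dx\le C_0^2\beta$. Proposition \ref{CLR} now gives
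\[
k-1\le N\big((1+\eps)\nu_d\big)+C_1\beta\eps^{-2}\qquad\forall\eps\in(0,1].
\]
If $j(\eps)<k$, it follows that $N((1+\eps)\nu_d)\ge k-j(\eps)$, that is, $(1+\eps)\nu_d\ge\lambda_{k-j(\eps)}$. Then
\[
1-\frac{\nu_d}{\lambda_k}\le1-\frac{\lambda_{k-j(\eps)}}{(1+\eps)\lambda_k}\le\eps+1-\frac{\lambda_{k-j(\eps)}}{\lambda_k}.
\]
Since also $\nu_d>0$, we obtain $1-\nu_d/\lambda_k\le\eta_k$. In view of \eqref{defect}, the pair $(v_d,\nu_d)$ satisfies \eqref{m2}.

\emph{Step 3: the limit $d\to\infty$.} We have $a(v_d,v_d)=\beta$, and $A$ has compact resolvent. So along a subsequence $\nu_d\to\mu$ and $v_d\to u$, both in $L^2(\M)$ and almost everywhere. As $g$ is Lipschitz, $g(v_d)\to g(u)$ in $L^2(\M)$. Taking $\phi=\varphi_i$ in \eqref{gal} and passing to the limit, we get
\[
\lambda_i\int_\M u\varphi_idx=\mu\int_\M g(u)\varphi_idx\qquad\forall i\geq 1.
\]
Thus $u\in D(A)$ and $Au=\mu g(u)$. Moreover,
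\[
\int_\M uAu\,dx=\mu\int_\M ug(u)dx=\lim_{d\to\infty}\nu_d\int_\M v_dg(v_d)dx=\beta.
\]
This proves \eqref{m1} and shows that $\mu>0$. Finally, \eqref{m2} passes to the limit by Fatou's lemma.
\end{proof}

We now return to the original nonlinearity.

\begin{proposition}\label{sup}
Put $C_2=K^6C_0^2$. The function $u$ in Proposition \ref{main} satisfies
\begin{equation}\label{supest}
\min\big\{\|u\|_\infty^2,\|u\|_\infty^6\big\}\le C_2\beta^2\eta_k.
\end{equation}
If $C_2\beta^2\eta_k<\delta^6$, then $(u,\mu)$ solves \eqref{PA}.
\end{proposition}

\begin{proof}
Let $\tau=\|u\|_\infty$, which is finite because $u\in D(A)$. By \eqref{g1} and \eqref{m1},
\[
\|Au\|_2^2=\mu^2\int_\M g(u)^2dx\le C_0\mu^2\int_\M ug(u)dx=C_0\mu\beta.
\]
By \eqref{m2},
\[
\|u\|_4^4\le\max\{1,\tau^4\}\int_\M\theta(u)dx\le\max\{1,\tau^4\}\frac{C_0\beta\eta_k}{\mu}.
\]
The sixth power of $(G)$ reads $\tau^6\le K^6\|Au\|_2^2\|u\|_4^4$. The factors $\mu$ cancel, and we obtain
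\[
\tau^6\le C_2\beta^2\eta_k\max\{1,\tau^4\},
\]
which is \eqref{supest}. If $C_2\beta^2\eta_k<\delta^6\le1$, then $\tau<\delta$, and hence $g(u)=f(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\eps\in(0,1]$ and put $j=j(\eps)$. If we had $\lambda_{k-j}/\lambda_k\le\rho<1$ for all large $k$, then $\lambda_k\ge c\rho^{-k/j}$ for some $c>0$, contrary to $(L)$. Hence $\limsup_{k\to\infty}\lambda_{k-j}/\lambda_k=1$, and \eqref{eta} gives $\liminf_{k\to\infty}\eta_k\le\eps$. Since $\eps$ is arbitrary, $\eta_k\to0$ along a subsequence.

If $\lambda_{k+1}/\lambda_k\to1$, then $\lambda_{k-j}/\lambda_k\to1$ for each fixed $j$, and so $\eta_k\to0$ along the whole sequence. In both cases the conclusion follows from Propositions \ref{main} and \ref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $A$ be the Dirichlet realization of $-\triangle$ in $L^2(\Omega)$. Its form domain is $H_0^1(\Omega)$, and its resolvent is compact because $|\Omega|<\infty$. Its heat kernel is nonnegative and is bounded by the free kernel $(4\pi t)^{-1}e^{-|x-y|^2/4t}$; see \cite{Davies}. Thus \eqref{ultra} holds with $s=1$ and $\Gamma=(8\pi)^{-1/2}$. By Proposition \ref{heat}, $A$ satisfies $(G)$ with an absolute constant $K$.

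(1) Weyl's law $\lambda_k\sim4\pi k/|\Omega|$ holds on every planar open set of finite area \cite[Chapter 3]{FLW}. It implies both $(L)$ and $\lambda_{k+1}/\lambda_k\to1$, so Theorem \ref{thm2} applies. Since $u_k$ determines $\mu_k$ and $\mu_k\to\infty$, infinitely many of the $u_k$ are distinct.

(2) We use the universal inequality of Cheng--Yang \cite{CY}, which for bounded planar domains states that $\lambda_{k+1}\le3k\lambda_1$ for all $k\ge1$. All constants below depend only on $f$. Put
\[
b=2+\beta,\qquad \eps=\frac{\delta^6}{4(1+C_2)b^2},\qquad j=j(\eps).
\]
Then $j\le Cb^5$ by \eqref{jeps}. For every integer $l\ge1$,
\[
\prod_{i=1}^l\frac{\lambda_{ij+1}}{\lambda_{(i-1)j+1}}=\frac{\lambda_{lj+1}}{\lambda_1}\le3lj.
\]
Hence some $k=ij+1$ with $1\le i\le l$ satisfies
\[
\frac{\lambda_{k-j}}{\lambda_k}\ge(3lj)^{-1/l}\ge1-\frac{\ln(3lj)}{l}.
\]
Take $l=\lceil C'b^3\rceil$, with $C'$ so large that $\ln(3lj)/l\le\eps$ for all $b\geq 2$. Then $\eta_k\le2\eps$, and therefore $C_2\beta^2\eta_k<\delta^6$. Propositions \ref{main} and \ref{sup} give a bounded solution of \eqref{P} with $0<\mu\le\lambda_k\le3lj\lambda_1\le Cb^8\lambda_1$.
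\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

In this section $n\ge2$, and $f$ satisfies (H.1) and (H.3). We take $\delta$ so small that $f$ is also odd on $[-\delta,\delta]$, and we now define
\begin{equation}\label{gn}
g(s)=\left\{\begin{array}{ll}f(s),&|s|\le\delta,\\ f(\delta)\operatorname{sgn}s,&|s|>\delta,\end{array}\right.\qquad G(s)=\int_0^sg(t)dt.
\end{equation}
The function $g$ is bounded, continuous, odd and nondecreasing. Consequently $G$ is convex, and
\begin{equation}\label{Gn}
f(\delta)(|s|-\delta)^+\le G(s)\le sg(s).
\end{equation}
We first prove a bound that does not depend on the domain, by Stampacchia's truncation argument.

\begin{lemma}\label{bound}
Let $D\subset\R^n$ be a bounded open set. Let $U\in W_0^{1,n}(D)$ be a weak solution of $-\triangle_nU=g(U)$ with $\int_D|\nabla U|^ndy=\beta$. Then
\[
\int_DG(U)dy\le\beta,\qquad \|U\|_\infty\le\delta+C(n)\beta^{1/n}.
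\]
\end{lemma}

\begin{proof}
Testing the equation with $U$ and using \eqref{Gn} gives the first bound. For $t\ge\delta$, put
\[
v=(|U|-t)^+,\qquad \omega(t)=\int_Dv\,dy,\qquad m(t)=|\{|U|>t\}|,
\]
so that $\omega'=-m$ almost everywhere. Testing with $v\operatorname{sgn}U$ gives $\int_D|\nabla v|^ndy=f(\delta)\omega(t)$. By H\"older's inequality and the Sobolev inequality in $W_0^{1,1}$,
\[
\omega\le m^{1/n}\|v\|_{\frac{n}{n-1}}\le Cm^{1/n}\|\nabla v\|_1\le Cm\|\nabla v\|_n=Cm\,(f(\delta)\omega)^{1/n},
\]
where $C$ depends only on $n$. Thus the derivative of $(f(\delta)\omega)^{1/n}$ is at most $-1/(nC)$ as long as $\omega>0$. By \eqref{Gn} we have $f(\delta)\omega(\delta)\le\beta$. Hence $\omega$ vanishes at $t=\delta+nC\beta^{1/n}$.
\end{proof}

\begin{proposition}\label{small}
Let $\Omega$ be a bounded domain with smooth boundary. Suppose that $u_i\in S_\beta$ solves $-\triangle_nu_i=\mu_ig(u_i)$, and that $\mu_i\to\infty$. Then $u_i\in C^1(\overline\Omega)$ and $\|u_i\|_\infty\to0$.
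\end{proposition}

\begin{proof}
The dilation by $\rho_i^{-1}$, where $\rho_i=\mu_i^{-1/n}$, turns the equation into $-\triangle_nU=g(U)$ and preserves the integral of $|\nabla u_i|^n$. By Lemma \ref{bound} the functions $u_i$ are uniformly bounded. By the regularity theory of DiBenedetto \cite{DiB} and Lieberman \cite{Lieberman}, they belong to $C^1(\overline\Omega)$.

Suppose that, along a subsequence, $|u_i(x_i)|\ge\sigma>0$ for some $x_i\in\Omega$. After passing to a further subsequence, one of two cases occurs.
\begin{enumerate}
\item[(a)] $\operatorname{dist}(x_i,\partial\Omega)/\rho_i\to\infty$. We then put $\xi_i=x_i$.
\item[(b)] $\operatorname{dist}(x_i,\partial\Omega)/\rho_i$ is bounded. We then let $\xi_i$ be a point of $\partial\Omega$ nearest to $x_i$.
\end{enumerate}
Define $U_i(y)=u_i(\xi_i+\rho_iy)$ on $D_i=\rho_i^{-1}(\Omega-\xi_i)$, and extend it by zero. The functions $U_i$ and $g(U_i)$ are uniformly bounded, and the boundaries $\partial D_i$ are uniformly smooth. The local gradient estimates of \cite{DiB,Lieberman} therefore give $|\nabla U_i|\le\Lambda$ on $\overline{D_i}$, with $\Lambda$ independent of $i$. The points $z_i=(x_i-\xi_i)/\rho_i$ are bounded, and $|U_i|\ge\sigma/2$ on the ball of radius $\sigma/(2\Lambda)$ about $z_i$. Hence there are $R_0,\kappa>0$ such that
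\begin{equation}\label{kappa}
\int_{B_{R_0}}G(U_i)dy\ge\kappa\qquad\forall i.
\end{equation}

We use the Pohozaev--Pucci--Serrin identity, which holds for weak solutions in $C^1(\overline{D_i})$ by \cite{DMS}. For every vector field $h\in C^1(\overline{D_i};\R^n)$ it reads
\begin{multline}\label{poh}
\int_{D_i}\Big[|\nabla U_i|^{n-2}(Dh\,\nabla U_i)\cdot\nabla U_i-\Big(\frac1n|\nabla U_i|^n-G(U_i)\Big)\operatorname{div}h\Big]dy\\
=\frac{n-1}{n}\int_{\partial D_i}|\nabla U_i|^n\,h\cdot\nu\,dS,
\end{multline}
where $\nu$ is the outer unit normal. Given $\eps>0$, choose $R>R_0$ and a smooth function $\chi:[0,\infty)\to[0,1]$ with
\[
\chi=1\ \mbox{on }[0,R_0],\qquad \chi=0\ \mbox{on }[R,\infty),\qquad |r\chi'(r)|\le\eps.
\]
This is possible because $dr/r$ is not integrable at infinity. For $h(y)=\chi(|y|)y$ we have
\[
Dh=\chi I+\chi'\,\frac{y\otimes y}{|y|},\qquad \operatorname{div}h=n\chi+|y|\chi'.
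\]
The two terms $\chi|\nabla U_i|^n$ in \eqref{poh} cancel. By Lemma \ref{bound}, the terms containing $\chi'$ contribute at most $3\eps\beta$ in absolute value. Together with \eqref{kappa}, this gives
\begin{equation}\label{last}
n\kappa\le n\int_{D_i}\chi\,G(U_i)dy\le3\eps\beta+\Lambda^n\int_{\partial D_i\cap B_R}|y\cdot\nu|\,dS.
\end{equation}

In case (a), the set $\partial D_i\cap B_R$ is empty for large $i$. In case (b), the smoothness of $\partial\Omega$ gives $|(x-\xi_i)\cdot\nu(x)|\le C|x-\xi_i|^2$ on $\partial\Omega$, so the last integral in \eqref{last} is at most $C\rho_iR^{n+1}$. Letting $i\to\infty$, we get $n\kappa\le3\eps\beta$ in both cases. This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Proposition \ref{LS} to the function $g$ in \eqref{gn}. It gives solutions $(u_k,\mu_k)$ of the truncated problem with $\int_\Omega G(u_k)dx\to0$. By the convexity of $G$, we have $|s|\le\sigma+\sigma G(s)/G(\sigma)$ for all $s\in\R$ and $\sigma>0$. Hence $\|u_k\|_1\to0$. Since
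\[
\beta=\mu_k\int_\Omega u_kg(u_k)dx\le\mu_kf(\delta)\|u_k\|_1,
\]
it follows that $\mu_k\to\infty$. Proposition \ref{small} then shows that $u_k\in C^1(\overline\Omega)$ and $\|u_k\|_\infty\to0$. For large $k$ we have $g(u_k)=f(u_k)$, so $(u_k,\mu_k)$ solves \eqref{P}. As $u_k$ determines $\mu_k$, infinitely many of these functions are distinct.
\end{proof}

\section{Some examples}\label{sec5}

The first example shows that on irregular sets a large multiplier alone does not make a solution small. Some further information, such as the Morse index, is needed there.

\begin{example}\label{ex1}
Let $\Omega\subset\R^2$ be a bounded union of disjoint open discs with radii $r_i\to0$. Let $f(u)=ue^{u^2}$, and let $g$ be given by \eqref{gn}. On the unit disc, the functional $\int G(u)dx$ has a positive maximizer $U\in S_\beta$, which solves $-\triangle U=\mu g(U)$ for some $\mu>0$. Rescale $U$ to the $i$-th disc and extend it by zero. We obtain solutions of the truncated problem on $\Omega$ with energy $\beta$, multipliers $\mu/r_i^2\to\infty$, and the same supremum as $U$.

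Thus Proposition \ref{small} fails on $\Omega$. For large $\beta$, by \cite{MM}, none of these functions is a critical point of $J$. Theorem \ref{thm1} nevertheless applies to $\Omega$ for every $\beta>0$.
\end{example}

The remaining examples are applications of Theorem \ref{thm2} with $f(u)=ue^{u^2}$.

\begin{example}
Let $\Omega\subset\R^{2m}$ be a smooth bounded domain, and let $A=(-\triangle)^m$ with Dirichlet boundary conditions. Then $D(A)=H^{2m}(\Omega)\cap H_0^m(\Omega)$ and $\|u\|_{H^{2m}}\le C\|Au\|_2$; see \cite{GGS}. Condition $(G)$ follows from the Gagliardo--Nirenberg inequality in dimension $2m$,
\[
\|u\|_\infty\le C\|u\|_{H^{2m}}^{1/3}\|u\|_4^{2/3}.
\]
Test functions supported in $k$ disjoint balls of radius comparable to $k^{-1/(2m)}$ give $\lambda_k\le Ck$, so $(L)$ holds. Consequently the Adams functional $\int_\Omega e^{u^2}dx$ of \cite{Adams} has infinitely many critical points on
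\[
\Big\{u\in H_0^m(\Omega):\int_\Omega|\nabla^mu|^2dx=\beta\Big\}
\]
for every $\beta>0$.

The same verification applies to $A=-\triangle+V$ on a closed Riemannian surface, where $V$ is smooth and positive. In that setting one positive critical point at each energy was found in \cite{DMMT}, and Theorem \ref{thm2} provides infinitely many critical points.
\end{example}

\begin{example}
Let $X=(X_1,\dots,X_m)$ be smooth vector fields satisfying H\"ormander's condition in a connected neighbourhood of the closure of a smooth bounded domain $\Omega\subset\R^n$. Suppose that the generalized M\'etivier index $\tilde\nu$ is at least $3$, and let $\mathcal L=\sum_iX_i^*X_i$ with Dirichlet boundary conditions. It is shown in \cite[Section 2.1]{CCLL} that $\mathcal L$ has discrete positive spectrum, that its form satisfies the Beurling--Deny conditions, and that
\[
\|u\|_{\frac{2\tilde\nu}{\tilde\nu-2}}\le C\|Xu\|_2
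\]
on the form domain. By \cite[Theorem 2.4.2]{Davies}, \eqref{ultra} holds with $s=\tilde\nu/2$. Hence $A=\mathcal L^{\tilde\nu/2}$ satisfies $(G)$.

Since $|Xu|\le C|\nabla u|$, the $k$-th eigenvalue of $\mathcal L$ is at most $Ck^{2/n}$, and $(L)$ follows. Therefore the problem
\[
\mathcal L^{\tilde\nu/2}u=\mu ue^{u^2},\qquad \|\mathcal L^{\tilde\nu/4}u\|_2^2=\beta
\]
has infinitely many bounded solutions for every $\beta>0$. Neither a Weyl law for $\mathcal L$ nor a non-characteristic boundary is required.
\end{example}

\end{document}
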